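# Semi-infinite orbits and affine Deligne–Lusztig varieties: short proofs via the double Bruhat graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schremmer described intersections of semi-infinite orbits, and many affine Deligne–Lusztig varieties, by paths in the double Bruhat graph. We give short proofs of both of his main theorems. The first follows by reading one product of root elements in two directions. The second follows from one identity between polynomials with nonnegative coefficients, which also weakens the regularity hypothesis.

## 1. Introduction

Affine Deligne–Lusztig varieties are group-theoretic models for the reduction of Shimura varieties [Rap05]. Let $G$ be a split reductive group over $F=\mathbb F_q((t))$. Put $L=\overline{\mathbb F}_q((t))$, with Frobenius $\sigma$, and let $I\subset G(L)$ be the standard Iwahori subgroup. For $x$ in the extended affine Weyl group $\widetilde W$ and $b\in G(L)$, set
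$$X_x(b)=\{gI\in G(L)/I\mid g^{-1}b\sigma(g)\in IxI\}.$$
The $\sigma$-centralizer $J_b(F)$ of $b$ acts on this variety. One would like to determine

- (Q1) whether it has a point,
- (Q2) its dimension,
- (Q3) the number of $J_b(F)$-orbits of components of that dimension.

For a translation element $b$, Görtz–Haines–Kottwitz–Reuman [GHKR06] reduce the problem to intersections of Schubert cells with *semi-infinite orbits* ${}^uU(L)yI/I$. These intersections can be described by folded alcove walks [PRS09], whose length grows with $x$. Schremmer [Sch25a] uses instead paths of bounded length in the double Bruhat graph of Naito–Watanabe [NW17]. His sequel [Sch25b] treats general $G$ and $b$ for sufficiently regular $x$, and Sadhukhan [Sad26] relates the resulting component counts to Demazure modules.

We reprove the two main results of [Sch25a], namely its Theorems 5.6 and 6.7. Numbers in [Sch25a] refer to the arXiv version.

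**Theorem 1.1** (cf. Theorem 5.3). *For $u,v\in W$ and $x,y\in\widetilde W$, the intersection*
$$\bigl({}^uU(L)\cap{}^vU(L)\bigr)xI/I\ \cap\ {}^{uw_0}U(L)yI/I$$
*is a finite disjoint union of smooth irreducible affine varieties of explicit dimensions, indexed by increasing paths in the double Bruhat graph.*

**Theorem 1.2** (cf. Theorem 6.5). *Let $b=t^\nu$ with $\nu$ dominant. Such paths give a necessary condition for (Q1) and upper bounds for (Q2) and (Q3). If $x$ is sufficiently superparabolic relative to $b$, they give exact answers to (Q1) and (Q2), and also to (Q3) when $\nu$ is regular.*

The original proof of Theorem 1.1 tracks a recursive family of commutator polynomials and then runs an induction over varying reflection orders. We consider instead the variety of tuples $(c_1,\dots,c_n)$ for which $U_{\gamma_1}(c_1)\cdots U_{\gamma_n}(c_n)xI$ lies in a given piece. Read from right to left, it is a product of lines and punctured lines. Read from left to right, it is the piece times an affine space.

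The original proof of Theorem 1.2 uses Theorem 1.1, valuation estimates for the same polynomials, and symmetries of paths. Our argument is combinatorial once the varieties have been reduced to alcove walks. A rank one computation gives the identity
$$\text{paths}=\text{alcove walks}+\text{nonnegative error terms}$$
of Proposition 5.8, and hence all the upper bounds. The error terms are themselves built from alcove walks, so the same upper bounds apply to them. In the superparabolic case, this forces them to vanish.

We use no result of [Sch25a] or [Sch25b]. The Yang–Baxter equations are also unnecessary, since independence of the reflection order follows from a point count. Beyond standard structure theory, our only input is the Lang–Weil estimate.

## 2. Acknowledgements

Several ingredients come from earlier work.

The pieces in Section 4 are Schremmer's, modelled on the strata in [Kam10]. The right-to-left reading is a coordinate-free form of the Iwasawa algorithms in [McN11], [Nap21] and [Sch25a]. Multiplying a piece by an affine space already occurs in the induction of [Sch25a, Proposition 4.10].

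The operators $H_s^v$ in Section 5 come from Lusztig's periodic module [Lus80]. The operator $R_\gamma$ is a combinatorial form of the classical rank one intertwining integral, cf. [HKP10]. Recursions for paths corresponding to the intertwining relation were obtained through explicit bijections in [NW17, Section 3.3] and [Sch25b].

Lemma 6.1 is the counting form of [PRS09, Theorem 7.1], and Proposition 6.2 is a variant of [GHKR06, Theorem 6.3.1]. We include proofs of both.

## 3. Notation

Put $k=\overline{\mathbb F}_q$ and $\mathcal O=k[[t]]$, and let $\operatorname{val}$ be the valuation of $L$. Write $L_{<a}$ for the ind-affine space of Laurent polynomials $\sum_{i<a}c_it^i$. Locally closed subsets carry their reduced structure, and $\dim\emptyset=\deg 0=\max\emptyset=-\infty$.

Fix a split model of $G$ over $\mathbb F_q$, a Borel subgroup $B=TU$, and root homomorphisms $U_\alpha:\mathbb G_a\to G$. Let $I$ be the preimage of $B(k)$ in $G(\mathcal O)$. The symbols $\Phi\supset\Phi^+\supset\Delta$, $W$, $w_0$, $\rho$, $\rho^\vee$ have their usual meanings. We also write $\Phi^+(\cdot)$ for the indicator function of $\Phi^+$. For $J\subseteq\Delta$, let $w_0(J)$ be the longest element of $W_J$. For a cocharacter $\lambda$, the inequality $\lambda\geq0$ means that $\lambda$ is a sum of positive coroots.

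The affine root $(\alpha,h)$ has root group $U_\alpha(kt^h)$, and it is positive if $h\geq\Phi^+(-\alpha)$. As in [Sch25a], the group $\widetilde W$ acts by
$$wt^\mu(\alpha,h)=(w\alpha,h-\langle\mu,\alpha\rangle).$$
We represent $t^\mu$ by $\mu(t^{-1})$, so that this action agrees with conjugation. Elements of $W$ are represented in $G(\mathbb F_q)$. The reflection in $(\gamma,h)$ is $r_{\gamma,h}=s_\gamma t^{h\gamma^\vee}$.

Write $z\in\widetilde W$ as $z=t^{\lambda(z)}w_z$, so that $\lambda(wt^\mu)=w\mu$. The least $h$ for which $z^{-1}(\gamma,h)$ is positive is
$$a_\gamma(z)=\Phi^+(-w_z^{-1}\gamma)-\langle\lambda(z),\gamma\rangle.$$
Thus $U_\gamma(c)$ fixes $zI$ exactly when $\operatorname{val}c\geq a_\gamma(z)$. The formula gives
$$a_{-\gamma}(z)=1-a_\gamma(z),\qquad a_\delta(r_{\gamma,h}z)=a_{s_\gamma\delta}(z)+h\langle\gamma^\vee,\delta\rangle.\tag{3.1}$$

The length functions used in [Sch25a] are
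$$\ell(x,\gamma)=a_\gamma(x^{-1})-a_\gamma(1),\qquad \ell_v(z)=\sum_{\gamma\in v\Phi^+}\bigl(a_\gamma(z)-a_\gamma(1)\bigr).$$
We have $\ell_{vw_0}=-\ell_v$ and $\ell(x)=\sum_{\gamma\in\Phi^+}|\ell(x,\gamma)|$. The set of *length positive* elements is
$$\operatorname{LP}(x)=\{v\in W\mid \ell(x,v\alpha)\geq0\text{ for all }\alpha\in\Phi^+\}=\{v\in W\mid \ell_v(x^{-1})=\ell(x)\}.$$

We recall two standard facts. First, for each $v\in W$ there is the Iwasawa decomposition [BT72]
$$G(L)/I=\bigsqcup_{z\in\widetilde W}S^v_z,\qquad S_z^v={}^vU(L)zI/I.\tag{3.2}$$
A subvariety of finite type meets only finitely many of these orbits.

Second, let $\Psi=v\Phi^+\cap v'\Phi^+$ and $U_\Psi={}^vU(L)\cap{}^{v'}U(L)$. For any ordering of $\Psi$, the map
$$\prod_{\gamma\in\Psi}L_{<a_\gamma(z)}\longrightarrow G(L)/I,\qquad (c_\gamma)\longmapsto\prod_\gamma U_\gamma(c_\gamma)\,zI\tag{3.3}$$
is a locally closed embedding with image $U_\Psi zI/I$. Indeed, induction along a central series shows that these products represent $U_\Psi/(U_\Psi\cap zIz^{-1})$. They form a closed subgroup of the negative loop group that parametrizes the open cell around $zI$, cf. [Fal03].

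## 4. Semi-infinite orbits

We first compare the orbits of two adjacent Borel subgroups.

**Lemma 4.1.** *Let $\gamma$ be a simple root of $v\Phi^+$ lying in $\Psi=v\Phi^+\cap v'\Phi^+$. Let $z\in\widetilde W$ and $a=a_\gamma(z)$. There is a morphism $\varphi:U_\Psi zI/I\to L_{<a}$ with the following property. For a point $P$ and $c\in L$, put $h=\operatorname{val}(c+\varphi(P))$.*

*(a) If $h\geq a$, then $U_\gamma(c)P\in U_{\Psi\setminus\{\gamma\}}zI/I\subseteq S_z^{s_\gamma v}$.*

*(b) If $h<a$, then $U_\gamma(c)P\in S^{s_\gamma v}_{r_{\gamma,h}z}$.*

The orbits in (3.2) are disjoint, so the converse implications hold as well.

*Proof.* Put $\gamma$ last in (3.3), and let $\varphi$ be the last coordinate. Since $\gamma$ is simple, $U_\gamma(L)$ normalizes $U_{\Psi\setminus\{\gamma\}}$. Hence
$$U_\gamma(c)P\in U_{\Psi\setminus\{\gamma\}}U_\gamma(c')zI/I,\qquad c'=c+\varphi(P).$$
This proves (a). For (b), use the identity
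$$\begin{pmatrix}1&c'\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\1/c'&1\end{pmatrix}\begin{pmatrix}0&c'\\-1/c'&0\end{pmatrix}\begin{pmatrix}1&0\\1/c'&1\end{pmatrix}$$
in the $\mathrm{SL}_2$ attached to $\gamma$. The first factor lies in ${}^{s_\gamma v}U(L)$, and the second represents $r_{\gamma,h}$. The third fixes $zI$, because $-h\geq1-a=a_{-\gamma}(z)$. ∎

A reduced word $w_0=s_1\cdots s_N$, with $s_j=s_{\alpha_j}$, enumerates the positive roots as $\beta_j=s_1\cdots s_{j-1}\alpha_j$. The resulting orders $\beta_1\prec\dots\prec\beta_N$ are the *reflection orders* [Dye93]. The definition of $\beta_j$ gives the following *deletion rule*: if $i_1<\dots<i_m\leq n$, then left multiplication by $s_{\beta_{i_1}}\cdots s_{\beta_{i_m}}$ deletes the letters in positions $i_1,\dots,i_m$ from $s_1\cdots s_n$.

Call $(\prec,n)$ *adapted* to $(u,v)$ if $u^{-1}v=s_{\beta_{n+1}}\cdots s_{\beta_N}$, or equivalently $u^{-1}vw_0=s_1\cdots s_n$. Such a pair exists, since every reduced word extends to one for $w_0$. Fix one, and put
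$$\gamma_j=u\beta_j,\qquad v_j=us_1\cdots s_jw_0.$$
Then $v_0=uw_0$, $v_n=v$, $v_{j-1}=s_{\gamma_j}v_j$, and
$$v_j\Phi^+=\{\gamma_1,\dots,\gamma_j,-\gamma_{j+1},\dots,-\gamma_N\}.\tag{4.2}$$
The root $\gamma_j$ is simple both in $v_j\Phi^+$ and in $-v_{j-1}\Phi^+$. Set
$$\Psi_j=(-v_{j-1}\Phi^+)\cap v\Phi^+=\{\gamma_j,\dots,\gamma_n\}.$$
In particular, $U_{\Psi_1}={}^uU(L)\cap{}^vU(L)$ and $\Psi_{n+1}=\emptyset$.

**Definition 4.3.** A *$\gamma$-fold* of $z\in\widetilde W$ is an element $r_{\gamma,h}z$ with $h<a_\gamma(z)$. A *chain* from $y$ to $x$ is a sequence $\mathbf x=(x_0=y,x_1,\dots,x_n=x)$ in which each $x_{j-1}$ is either $x_j$ or a $\gamma_j$-fold of $x_j$. Let $\ell(\mathbf x)$ be the number of folds, and put
$$\mathcal T_{\mathbf x}=U_{\Psi_1}xI/I\ \cap\ \bigcap_{j=0}^nS^{v_j}_{x_j}.$$

**Theorem 4.4.** *The intersection $U_{\Psi_1}xI/I\cap S_y^{uw_0}$ is the disjoint union of the locally closed sets $\mathcal T_{\mathbf x}$, where $\mathbf x$ runs over the chains from $y$ to $x$. For each chain, there are $r,r'\geq 0$ and an isomorphism over $\mathbb F_q$*
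$$\mathcal T_{\mathbf x}\times\mathbb A^{r}\cong\mathbb G_m^{\ell(\mathbf x)}\times\mathbb A^{r'}.$$
*The variety $\mathcal T_{\mathbf x}$ is smooth, irreducible and affine, of dimension $\frac12\bigl(\ell_u(x)-\ell_u(y)+\ell(\mathbf x)\bigr)$.*

*Proof.* A point of the intersection lies in a unique $S^{v_j}_{x_j}$ for each $j$. By Lemma 4.1 with $c=0$, the elements $x_j$ form a chain. This proves the decomposition.

Fix a chain. Define $h_j$ by $x_{j-1}=r_{\gamma_j,h_j}x_j$ at a fold, and by $h_j=a_{\gamma_j}(x_j)$ otherwise. Choose $M$ larger than all $a_{\gamma_j}(x_j)$ and $a_{\gamma_j}(x)$. Lemma 4.1, applied to the root $\gamma_j$, supplies morphisms
$$\varphi_j:S^{v_j}_{x_j}\to L_{<M},\qquad \psi_j:U_{\Psi_j}xI/I\to L_{<M}.$$
For $c\in(L_{<M})^n$, put $P_n=xI$ and $P_{j-1}=U_{\gamma_j}(c_j)P_j$. We describe
$$Z=\{c\in(L_{<M})^n\mid P_0\in\mathcal T_{\mathbf x}\}$$
in two ways.

*From right to left.* By (4.2), the points $P_0$ and $P_j$ lie in the same ${}^{v_j}U(L)$-orbit. So $c\in Z$ exactly when $P_j\in S^{v_j}_{x_j}$ for all $j$. This condition holds for $j=n$. If it holds for $j$, then by Lemma 4.1 it holds for $j-1$ exactly when
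$$c_j+\varphi_j(P_j)\in C_j:=\begin{cases}L_{<M}\cap t^{h_j}\mathcal O^\times&\text{at a fold},\\ L_{<M}\cap t^{h_j}\mathcal O&\text{otherwise}.\end{cases}$$
The point $P_j$ depends only on $c_{j+1},\dots,c_n$. Thus $c\mapsto(c_j+\varphi_j(P_j))_j$ is an isomorphism $Z\cong\prod_jC_j$, inverted by solving successively for $c_n,\dots,c_1$.

*From left to right.* Suppose $P_{j-1}\in U_{\Psi_j}xI/I$. By Lemma 4.1, the point $P_j=U_{\gamma_j}(-c_j)P_{j-1}$ lies in $U_{\Psi_{j+1}}xI/I$ exactly when
$$c_j-\psi_j(P_{j-1})\in B_j:=L_{<M}\cap t^{a_{\gamma_j}(x)}\mathcal O.$$
Thus $c\mapsto\bigl(P_0,(c_j-\psi_j(P_{j-1}))_j\bigr)$ is an isomorphism $Z\cong\mathcal T_{\mathbf x}\times\prod_jB_j$. Its inverse starts from $P_0$ and solves successively for $c_1,\dots,c_n$. This process ends at $P_n=xI$, because $\Psi_{n+1}$ is empty.

All these maps are defined over $\mathbb F_q$, and together they give the asserted isomorphism. It identifies $\mathcal T_{\mathbf x}\times\{0\}$ with a closed subvariety of $\prod_j C_j$, so $\mathcal T_{\mathbf x}$ is affine of finite type. It is smooth and irreducible because its product with an affine space is. Moreover,
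$$\dim\mathcal T_{\mathbf x}=\sum_{j=1}^n\bigl(a_{\gamma_j}(x)-h_j\bigr).$$

To evaluate this sum, put $\Lambda_j(z)=\sum_{\delta\in v_j\Phi^+}a_\delta(z)$. From (3.1) and $\langle\gamma_j^\vee,2v_{j-1}\rho\rangle=-2$, we obtain
$$\Lambda_j(z)-\Lambda_{j-1}(z)=2a_{\gamma_j}(z)-1,\qquad \Lambda_j(z)-\Lambda_{j-1}(r_{\gamma_j,h}z)=2h.$$
Summing along the constant chain and along $\mathbf x$ gives
$$\Lambda_n(x)-\Lambda_0(x)=2\sum_ja_{\gamma_j}(x)-n,\qquad \Lambda_n(x)-\Lambda_0(y)=2\sum_jh_j-n+\ell(\mathbf x).$$
Subtracting, we find $2\dim\mathcal T_{\mathbf x}-\ell(\mathbf x)=\Lambda_0(y)-\Lambda_0(x)=\ell_u(x)-\ell_u(y)$. ∎

## 5. Double Bruhat graph

**Definition 5.1.** The *double Bruhat graph* has vertex set $W$ and edges $w\to ws_\beta$ for $\beta\in\Phi^+$. Let $\operatorname{paths}^\prec_{\preceq n}(w\Rightarrow w')$ be the set of labelled paths
$$p:\ w=u_1\xrightarrow{(\beta_{i_1},m_1)}u_2\longrightarrow\cdots\xrightarrow{(\beta_{i_l},m_l)}u_{l+1}=w'$$
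with $i_1<\dots<i_l\leq n$ and integers $m_j\geq\Phi^+(-u_j\beta_{i_j})$. Put $\ell(p)=l$ and $\operatorname{wt}(p)=\sum_jm_j\beta_{i_j}^\vee$.

If $(\prec,n)$ is adapted to $(w',w'')$, the multiset of the pairs $(\operatorname{wt}(p),\ell(p))$ is denoted $\operatorname{wts}(w\Rightarrow w'\dashrightarrow w'')$.

The labels $m_j$ are nonnegative, so there are only finitely many paths of each weight.

**Lemma 5.2.** *There is a length-preserving bijection between chains from $y$ to $x$ and paths $p\in\operatorname{paths}^\prec_{\preceq n}(w_y^{-1}u\Rightarrow w_x^{-1}u)$ with $u\operatorname{wt}(p)=\lambda(y)-\lambda(x)$.*

*Proof.* Attach the vertex $w_z^{-1}u$ to $z\in\widetilde W$. For $z'=r_{u\beta,h}z$ and $m=-h-\langle\lambda(z),u\beta\rangle$, we have
$$w_{z'}^{-1}u=w_z^{-1}us_\beta,\qquad \lambda(z')=\lambda(z)+m\,u\beta^\vee.$$
The inequality $h<a_{u\beta}(z)$ is equivalent to $m\geq\Phi^+(w_z^{-1}u\beta)=\Phi^+(-w_{z'}^{-1}u\beta)$. So the $u\beta$-folds of $z$ correspond to the permitted labels $(\beta,m)$ on an edge ending at $w_z^{-1}u$. Apply this at each fold, starting from $x$. ∎

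Theorem 4.4 and Lemma 5.2 together give the first main result.

**Theorem 5.3.** *Let $x=w_xt^{\mu_x}$ and $y=w_yt^{\mu_y}$, and let $(\prec,n)$ be adapted to $(u,v)$. There is a finite decomposition into locally closed subsets*
$$\bigl({}^uU(L)\cap{}^vU(L)\bigr)xI/I\ \cap\ {}^{uw_0}U(L)yI/I=\bigsqcup_p\mathcal T_p,$$
*indexed by the paths $p\in\operatorname{paths}^\prec_{\preceq n}(w_y^{-1}u\Rightarrow w_x^{-1}u)$ with $u\operatorname{wt}(p)=w_y\mu_y-w_x\mu_x$. Each $\mathcal T_p$ is a smooth irreducible affine $k$-variety of dimension*
$$\tfrac12\bigl(\ell_u(x)-\ell_u(y)+\ell(p)\bigr).\qquad∎$$

Put $P_{u,v}(x,y)=\sum_pQ^{\ell(p)}\in\mathbb Z[Q]$, summing over the paths in this theorem. Since weights are nonnegative,
$$P_{u,v}(x,y)\neq0\ \Longrightarrow\ u^{-1}\bigl(\lambda(y)-\lambda(x)\bigr)\geq0.\tag{5.4}$$

**Corollary 5.5.** *The polynomials $P_{u,v}(x,y)$, and hence the multisets $\operatorname{wts}$, do not depend on the adapted reflection order.*

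*Proof.* By Theorem 4.4, we have $\#\mathcal T_p(\mathbb F_q)=(q-1)^{\ell(p)}q^{\dim\mathcal T_p-\ell(p)}$. So the number of rational points of the intersection is $q^{(\ell_u(x)-\ell_u(y))/2}$ times the value of $P_{u,v}(x,y)$ at $Q=q^{1/2}-q^{-1/2}$. The same holds for every power of $q$, which determines the polynomial. ∎

We now compare paths with alcove walks. Let $s$ be the reflection in a simple affine root $\mathsf a$. For $z\in\widetilde W$, write $z\mathsf a=(\delta,h)$ and put $\delta_s(z)=\delta$. Since $\pm\mathsf a$ are the only affine roots whose sign is changed by $s$, we have $h=a_\delta(z)$ and
$$zs=r_{\delta,h}z,\qquad a_\gamma(zs)-a_\gamma(z)=\begin{cases}\pm1,&\gamma=\pm\delta,\\0,&\text{otherwise}.\end{cases}\tag{5.6}$$
Thus $\ell_v(zs)-\ell_v(z)$ equals $1$ if $\delta_s(z)\in v\Phi^+$, and $-1$ otherwise.

Define operators on formal $\mathbb Z[Q]$-linear combinations of elements of $\widetilde W$ by
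$$H_s^v(z)=\begin{cases}zs,&\delta_s(z)\in v\Phi^+,\\ zs+Qz,&\delta_s(z)\notin v\Phi^+,\end{cases}\qquad R_\gamma(z)=z+Q\sum_{h<a_\gamma(z)}r_{\gamma,h}z.$$
We compose operators $R_\gamma$ only for roots in a single positive system $u\Phi^+$. A $u\beta$-fold adds a nonnegative multiple of $\beta^\vee$ to $u^{-1}\lambda(z)$, so every coefficient below is a finite sum.

**Lemma 5.7.** *If $\gamma$ is simple in $v\Phi^+$, then $R_\gamma H_s^v=H_s^{s_\gamma v}R_\gamma$.*

*Proof.* Fix $z$. Write $H_s^v(z)=zs+\varepsilon Qz$ with $\varepsilon\in\{0,1\}$, and put $\eta=a_\gamma(zs)-a_\gamma(z)$. By (5.6), the sums $R_\gamma(zs)$ and $R_\gamma(z)s$ differ at most by the term reflecting $zs$ to $z$. More precisely, $R_\gamma(zs)=R_\gamma(z)s+\eta Qz$. Hence
$$R_\gamma H_s^v(z)=R_\gamma(z)s+\varepsilon QR_\gamma(z)+\eta Qz.$$

Every $\gamma$-fold $z'$ of $z$ has $\delta_s(z')=s_\gamma\delta_s(z)$, so $H_s^{s_\gamma v}(z')=z's+\varepsilon Qz'$. The system $s_\gamma v\Phi^+$ arises from $v\Phi^+$ by replacing $\gamma$ with $-\gamma$, so $H_s^{s_\gamma v}(z)=zs+(\varepsilon+\eta)Qz$. Adding these terms gives the same expression for $H_s^{s_\gamma v}R_\gamma(z)$. ∎

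For $\xi\in\widetilde W$, fix a reduced expression $\xi=\omega s'_1\cdots s'_l$ with $\ell(\omega)=0$. Put
$$H_\xi^v(z)=H^v_{s'_l}\cdots H^v_{s'_1}(z\omega),\qquad H_\xi^{uw_0}(1)=\sum_yA_u(\xi,y)\,y.$$
The polynomial $A_u(\xi,y)$ counts positively folded alcove walks by their number of folds. Its coefficients are nonnegative.

**Proposition 5.8.** *For $v\in\operatorname{LP}(\xi^{-1})$, $u\in W$ and $y\in\widetilde W$, we have*
$$P_{u,v}(\xi,y)=\sum_{z\in\widetilde W}P_{u,v}(1,z)\,A_{w_z^{-1}u}(\xi,z^{-1}y).$$
*In particular, $A_u(\xi,y)\leq P_{u,v}(\xi,y)$ coefficientwise.*

*Proof.* Put $R=R_{\gamma_1}\cdots R_{\gamma_n}$. By Lemma 5.2, we have $R(x)=\sum_yP_{u,v}(x,y)\,y$ for every $x$. Since $a_\gamma(z\omega)=a_\gamma(z)$, the operator $R$ commutes with right multiplication by $\omega$. Lemma 5.7 therefore gives $RH_\xi^v=H_\xi^{uw_0}R$.

The hypothesis says $\ell_v(\xi)=l$, so each letter $s'_i$ raises $\ell_v$. Thus $H^v_\xi(1)=\xi$, and
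$$R(\xi)=H_\xi^{uw_0}R(1)=\sum_zP_{u,v}(1,z)\,H_\xi^{uw_0}(z).$$
Finally, $\delta_s(zz')=w_z\delta_s(z')$ implies $H_\xi^{uw_0}(z)=z\,H_\xi^{w_z^{-1}uw_0}(1)$. Comparing coefficients of $y$ proves the identity. The constant chain at $z=1$ contributes $A_u(\xi,y)$, and all other contributions are nonnegative. ∎

## 6. Affine Deligne–Lusztig varieties

We first recall the geometric meaning of $A_u(\xi,y)$.

**Lemma 6.1.** *The variety $I\xi I/I\cap S_y^{uw_0}$ has dimension*
$$\tfrac12\bigl(\ell(\xi)-\ell_u(y)+\deg A_u(\xi,y)\bigr).$$
*If it is nonempty, its number of top dimensional irreducible components is the leading coefficient of $A_u(\xi,y)$.*

*Proof.* Put $o=uw_0$. We claim that the variety has
$$q^{(\ell(\xi)+\ell_o(y))/2}\,A_u(\xi,y)\big|_{Q=q^{1/2}-q^{-1/2}}$$
points over $\mathbb F_q$. This is clear for $\ell(\xi)=0$, and we induct along the reduced expression.

Suppose $\ell(\xi s)>\ell(\xi)$. Then $I\xi sI/I$ is the disjoint union, over $P=gI\in I\xi I/I$, of the projective lines $g(I\cup IsI)/I$ with $P$ removed. If $\delta_s(z)\in o\Phi^+$, the line through $zI$ consists of $zI$ and an affine line inside $S^o_{zs}$. Translating by ${}^oU(L)$, and exchanging $z$ with $zs$ if necessary, we obtain the following for a rational point $P\in S_z^o$.

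- If $\delta_s(z)\in o\Phi^+$, the other $q$ rational points of its line lie in $S^o_{zs}$.
- Otherwise, one of them lies in $S^o_{zs}$ and $q-1$ lie in $S_z^o$.

In these three situations, the exponent in the claim increases by $1$, $0$ and $\frac12$, respectively. Since $q-1=q^{1/2}Q$, this is exactly the recursion defined by $H_s^o$.

The claim holds equally for all powers of $q$. By Lang–Weil [LW54], a variety with asymptotically $cq^{rd}$ points over $\mathbb F_{q^r}$, where $c>0$, has dimension $d$ and exactly $c$ geometric components of that dimension. ∎

From now on, fix $x=wt^\mu$ and $b=t^\nu$, with $\nu\in X_*(T)$ dominant. Write $\Sigma_d(\cdot)$ for the set of $d$-dimensional irreducible components, and put
$$M_u=Ix^{-1}I/I\ \cap\ S^{uw_0}_{t^{-u\nu}}.$$

**Proposition 6.2.** *We have $\dim X_x(b)=\max_u\dim M_u$. For every integer $d\geq\dim X_x(b)$,*
$$\#\bigl(\Sigma_d(X_x(b))/J_b(F)\bigr)\leq\sum_{u\in W}\#\Sigma_d(M_u),$$
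*with equality if $\nu$ is regular.*

*Proof.* Fix $u$. Put
$$V={}^{w_0}U(L),\qquad K=V\cap u^{-1}Iu,\qquad X_u=X_x(b)\cap Vu^{-1}I/I.$$
The maps $g\mapsto gu^{-1}I$ and $g\mapsto ub^{-1}gu^{-1}I$ identify $V/K$ with the semi-infinite orbits containing $X_u$ and $M_u$, respectively. Let $\widetilde X,\widetilde M\subseteq V$ be the preimages of these two varieties.

Put $\tau(g)=b\sigma(g)b^{-1}$ and $f(g)=\tau(g)^{-1}g$. The inverse of $(gu^{-1})^{-1}b\sigma(gu^{-1})$ is $ub^{-1}f(g)u^{-1}$, so $\widetilde X=f^{-1}(\widetilde M)$. On root groups, we have
$$\tau(U_{-\alpha}(c))=U_{-\alpha}\bigl(t^{\langle\nu,\alpha\rangle}\sigma(c)\bigr).$$

Consider the groups
$$V_r=\prod_{\alpha>0}U_{-\alpha}\bigl(t^{-r\langle\rho^\vee,\alpha\rangle}\mathcal O\bigr),\qquad V'_r=\prod_{\alpha>0}U_{-\alpha}\bigl(t^{r'-r\langle\rho^\vee,\alpha\rangle}\mathcal O\bigr).$$
Take $r\geq0$ large enough that $V_r$ contains the bounded set $\widetilde M$. Then take $r'$ large enough that the normal congruence subgroup $V'_r$ lies in $K$. Both groups are $\tau$-stable, because $\nu$ is dominant.

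On the connected algebraic group $\overline V=V_r/V'_r$, the endomorphism $\tau$ has zero differential. Hence all orbits of the action $h\cdot g=\tau(g)^{-1}hg$ are open, and there is only one. As in Lang's theorem, $f:\overline V\to\overline V$ is therefore a torsor under the finite group $\overline V^\tau$. In root coordinates, a fixed point vanishes where $\langle\nu,\alpha\rangle>0$ and has coefficients in $\mathbb F_q$ elsewhere. So it lifts to $V_r^\tau\subseteq J_b(F)$.

Put $\overline M=\widetilde M/V'_r$ and $X_{u,r}=X_u\cap V_ru^{-1}I/I$. In the diagram
$$X_{u,r}\longleftarrow f^{-1}(\overline M)\xrightarrow{\ f\ }\overline M\longrightarrow M_u,$$
the outer maps are torsors under the same connected group $K/V'_r$. Thus $\dim X_{u,r}=\dim M_u$, and $\Sigma_d(X_{u,r})/V_r^\tau\cong\Sigma_d(M_u)$. The closed subvarieties $X_{u,r}$ exhaust $X_u$. For $d\geq\dim M_u$, the bijections are compatible as $r$ grows, since all are induced by $f$. Consequently,
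$$\dim X_u=\dim M_u,\qquad \Sigma_d(X_u)/V^\tau\cong\Sigma_d(M_u).$$

Every $t^\lambda$ lies in $J_b(F)$, so (3.2) gives $X_x(b)=\bigsqcup_{\lambda,u}t^\lambda X_u$. This proves the dimension formula. Sorting components by the stratum containing their generic point, we also obtain
$$\Sigma_d(X_x(b))/\bigl(X_*(T)\ltimes V^\tau\bigr)\cong\bigsqcup_u\Sigma_d(M_u).$$
The inequality follows.

If $\nu$ is regular, then $J_b(F)=T(F)$, because $J_b(F)$ centralizes the Newton cocharacter. Only the action of $T(\mathcal O_F)$ remains to be considered. This group acts on $V$ by conjugation, commuting with $f$. Its resulting action on $M_u$ extends to the connected group $T(\mathcal O)$, so it fixes each component. This proves equality. ∎

**Definition 6.3** ([Sch25a, Definition 6.6]). Let $J\subseteq\Delta$ and $C\geq0$. The element $x$ is *$(J,C)$-superparabolic* if some $v_*\in W$ satisfies

(a) $\ell(x,v_*\alpha)=0$ for all $\alpha\in\Phi_J$, and

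(b) $\langle\mu,v'\alpha\rangle>C\langle\rho^\vee,\alpha\rangle$ for all $\alpha\in\Phi^+\setminus\Phi_J$ and $v'\in v_*W_J$.

We need only the following consequence.

**Lemma 6.4.** *If $x$ is $(J,C)$-superparabolic for $C=3\langle\mu^{\mathrm{dom}}-\nu,\rho\rangle$, then*

$(\ast)$ *some coset $v_*W_J\subseteq\operatorname{LP}(x)$ contains every $u\in W$ with $u^{-1}\mu\geq\nu$.*

*Proof.* Since $\ell(x,\gamma)\geq\langle\mu,\gamma\rangle-1$, conditions (a) and (b) give $v_*W_J\subseteq\operatorname{LP}(x)$.

If $u\notin v_*W_J$, there is $\alpha\in\Phi^+\setminus\Phi_J$ for which $\beta=-u^{-1}v_*\alpha$ is positive. Then $s_\beta u^{-1}\mu=u^{-1}\mu+\langle\mu,v_*\alpha\rangle\beta^\vee$, so
$$\langle u^{-1}\mu,\rho\rangle+C<\langle s_\beta u^{-1}\mu,\rho\rangle\leq\langle\mu^{\mathrm{dom}},\rho\rangle=\langle\nu,\rho\rangle+C/3.$$
Hence $u^{-1}\mu\not\geq\nu$. ∎

**Theorem 6.5.** *For $u\in W$ and $v\in\operatorname{LP}(x)$, let $E(u,v)$ be the multiset of those $m$ with $(u^{-1}\mu-\nu,m)\in\operatorname{wts}(u\Rightarrow wu\dashrightarrow wv)$. Put*
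$$e=\max_{u\in W}\ \min_{v\in\operatorname{LP}(x)}\ \max E(u,v),\qquad d=\tfrac12\bigl(\ell(x)+e-\langle\nu,2\rho\rangle\bigr).$$

*(a) If $e=-\infty$, then $X_x(b)=\emptyset$.*

*(b) We have $\dim X_x(b)\leq d$.*

*(c) Suppose that $x$ is $(J,3\langle\mu^{\mathrm{dom}}-\nu,\rho\rangle)$-superparabolic, or more generally that $(\ast)$ holds. Let $E$ be the additive union of the multisets $E(vw_0(J),v)$ for $v\in\operatorname{LP}(x)$. Then $X_x(b)\neq\emptyset$ if and only if $E\neq\emptyset$. In that case, $e=\max E$ and $\dim X_x(b)=d$.*

*(d) If $X_x(b)\neq\emptyset$, then*
$$\#\bigl(\Sigma_d(X_x(b))/J_b(F)\bigr)\leq\sum_{u\in W}\ \min_{v\in\operatorname{LP}(x)}\bigl(\text{multiplicity of }e\text{ in }E(u,v)\bigr).$$
*Under the hypothesis of (c), and for regular $\nu$, the left side equals the multiplicity of $e$ in $E$.*

The minimum in (d) is printed with $v\in W$ in [Sch25a]. It ranges over the $v$ for which $E(u,v)$ is defined, as written here.

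*Proof.* Abbreviate $A_u=A_u(x^{-1},t^{-u\nu})$ and $P_{u,v}=P_{u,v}(x^{-1},t^{-u\nu})$. Since $x^{-1}=t^{-\mu}w^{-1}$, the definitions give
$$P_{u,v}=\sum_{m\in E(u,v)}Q^m.$$
By Proposition 5.8, we have $A_u\leq P_{u,v}$ coefficientwise for every $v\in\operatorname{LP}(x)$. In particular, $\deg A_u\leq e$.

Since $\ell_u(t^{-u\nu})=\langle\nu,2\rho\rangle$, Lemma 6.1 shows that $\dim M_u\leq d$. For finite $e$, it also shows that $\#\Sigma_d(M_u)$ is the coefficient of $Q^e$ in $A_u$. Proposition 6.2 now gives (a), (b) and the inequality in (d).

Assume $(\ast)$. If $u\notin v_*W_J$, then (5.4) gives $P_{u,v}=0$ for all $v$, and hence $A_u=0$. If $u\in v_*W_J$, put $v=uw_0(J)\in\operatorname{LP}(x)$. We claim that $A_u=P_{u,v}$.

Otherwise, some nonconstant chain from an element $z$ to $1$ contributes to the sum in Proposition 5.8. Put $u'=w_z^{-1}u$. This chain corresponds to a path $p$ of positive length from $u'$ to $u$, with $\lambda(z)=u\operatorname{wt}(p)$, and
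$$A_{u'}(x^{-1},z^{-1}t^{-u\nu})\neq0.$$
Apply the inequality of Proposition 5.8 to this polynomial, and then apply (5.4). Since $\lambda(z^{-1}t^{-u\nu})=-u'(\operatorname{wt}(p)+\nu)$, we obtain
$$u'^{-1}\mu\geq\nu+\operatorname{wt}(p)\geq\nu.$$
So $(\ast)$ gives $u'^{-1}u\in W_J$. By the deletion rule, left multiplication by $u'^{-1}u$ deletes $\ell(p)>0$ letters from the reduced word
$$s_1\cdots s_n=u^{-1}vw_0=w_0(J)w_0.$$
This is impossible, because $w_0(J)w_0$ is the shortest element of $W_Jw_0$. The claim follows.

We conclude that
$$\sum_{u\in W}A_u=\sum_{m\in E}Q^m,\qquad \deg A_u=\min_{v\in\operatorname{LP}(x)}\max E(u,v)\quad\text{for every }u.$$
Thus $e=\max E$. Lemma 6.1 and Proposition 6.2 give (c) and the equality in (d). ∎

**Remark 6.6.** The bounds refine Mazur's inequality and He's virtual dimension bound [He14]. Indeed, $m\in E(u,v)$ implies $\nu\leq u^{-1}\mu\leq\mu^{\mathrm{dom}}$. The deletion rule also gives
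$$m\leq\ell(u^{-1}vw_0)-\ell(u^{-1}wvw_0)\leq\ell(v^{-1}wv).$$
The shortest $v$ with $v^{-1}\mu$ dominant is length positive, and for this choice $v^{-1}wv$ is He's element $\eta(x)$.

**Remark 6.7.** Condition $(\ast)$ is weaker than superparabolicity. Suppose that $\mu^{\mathrm{dom}}-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee\geq0$. Then $(\ast)$ holds for $J=\emptyset$ as soon as $\langle\mu^{\mathrm{dom}},\alpha\rangle>c_\alpha$ for every simple root $\alpha$. This is because every other Weyl conjugate of $\mu^{\mathrm{dom}}$ lies below some $s_\alpha\mu^{\mathrm{dom}}$. Superparabolicity asks for $\langle\mu^{\mathrm{dom}},\alpha\rangle>3\sum_{\beta\in\Delta}c_\beta$.
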